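\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CDCL}{CDCL}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
\newcommand{\lneg}[1]{\mathrm{neg}(#1)}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\title{Analyzing CDCL on parity equations by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beame and Sun recently extended conflict-driven clause learning to disjunctions of parity equations. Their algorithm, $\CDCL(\oplus)$, has no implication graph, and their proof that its 1-UIP clause learning gives the largest possible backjump requires a long structural analysis of unique implication points (UIPs).

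We prove the same theorem, including the fact that their three kinds of UIP exist at the same levels, by counting dimensions. A UIP bounds the dimension of every system obtained by choosing one disjunct from each reason clause. Rado's theorem on independent transversals, whose short proof we include, turns these bounds into a single small subspace, and conflict analysis cannot leave that subspace. We also shorten the proof that $\CDCL(\oplus)$ simulates $\Res(\oplus)$. For a refutation with $n$ variables and $M$ steps, the new argument lowers the number of learned clauses from $2n^2M$ to $nM$.
\end{abstract}

\section{Introduction}

A SAT solver based on conflict-driven clause learning (CDCL) can be no more efficient than Resolution~\cite{BKS04}, and Resolution needs exponential size to refute some systems of parity constraints~\cite{Urq87}. The proof system $\Res(\oplus)$ of Itsykson and Sokolov~\cite{IS20} removes this obstacle by working with \emph{linear clauses}, in which parity equations take the place of literals. Beame and Sun~\cite{BS26} gave this system a matching algorithm, $\CDCL(\oplus)$, and showed that it keeps two guarantees of classical CDCL. First, 1-UIP clause learning jumps back at least as far as any other asserting clause would allow. Second, suitable decisions and restarts let the solver follow any refutation with polynomial overhead.

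The first guarantee has by far the longer proof. Classically, it follows from looking at paths in the implication graph. With parity equations there is no such graph, and a competing asserting clause may use the same reason clauses in a different order and for different propagations. Beame and Sun handle this by developing a projection operation on sets of clauses, determining what a replay of the trail can derive, and running a nested induction over UIPs relative to auxiliary clauses.

In this work, we replace that analysis with one application of a classical fact of linear algebra.

\subsection{Our contributions}

In Section~\ref{ssec:backjump}, we prove the backjump optimality theorem of~\cite[Section~4.1]{BS26} in full (Theorem~\ref{thm:backjump}). The idea is to replace each reason clause by a single equation that implies it. However these equations are chosen, adding a UIP to them falsifies the conflicting clause, so that clause contributes at most one new dimension. Rado's theorem then yields a set of reasons that, taken \emph{whole}, leave at most one dimension to spare. The 1-UIP algorithm resolves only with reasons from this set, which bounds its asserting level. The argument needs no projection and no choice of an earliest UIP. The longer route of~\cite{BS26} also describes the structure of the set of UIPs, which we do not revisit.

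In Section~\ref{ssec:sim}, which does not depend on Section~\ref{ssec:backjump}, we prove the simulation theorem of~\cite[Section~4.2]{BS26} with $nM$ learned clauses in place of $2n^2M$ (Theorem~\ref{thm:sim}). We track the dimension of one subspace per proof line, and make no use of absorbed clauses or decompositions.

Sections~\ref{sec:prelim} and~\ref{sec:alg} recall the definitions from~\cite{BS26} and prove the few basic properties that we need. No result of~\cite{BS26} is assumed.

\subsection{Related work}

UIPs were introduced to SAT solving by Marques-Silva and Sakallah~\cite{MS99}, and the classical backjump optimality theorem is due to Audemard, Bordeaux, Hamadi, Jabbour, and Sais~\cite{ABHJS08}. The proof in~\cite{BS26} is the only earlier one we know of for linear clauses. Danner and Kreuzer~\cite{DK26} independently developed clause learning for such clauses.

Lemma~\ref{lem:rado} is the defect form of Rado's theorem~\cite{Rad42}; see~\cite[Section~11.2]{Oxl11}. We give the standard proof by deleting elements, which goes back to Rado~\cite{Rad67} and Welsh~\cite{Wel71}. Our contribution is its application to conflict analysis, where it plays the role that Menger's theorem would play in an implication graph. Buss, Chung, Ganesh, and Oliveras~\cite{BCGO26} apply Menger's theorem to classical implication graphs for a different purpose, and Weaver~\cite{Wea26} relates linear versions of the theorems of Hall and Menger.

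The simulation of Resolution by CDCL is due to Pipatsrisawat and Darwiche~\cite{PD11} and Atserias, Fichte, and Thurley~\cite{AFT11}, and Beyersdorff and B\"ohm~\cite{BB23} reduced its overhead from $O(n^4)$ to $O(n^3)$. Our loop of restarts and decisions is the one used in~\cite{PD11,BS26}. Our invariant, that unit propagation refutes the negation of each processed line, also appears in~\cite{BS26} and, in terms of input resolution, in work of Vinyals, Li, Fleming, Kolokolova, and Ganesh~\cite{VLFKG23}. The factor $n$ that we save comes from noticing that only the last pass through the loop can produce more than one conflict.

\subsection*{AI disclosure}

This article, including its proofs, was written by an AI system. The proofs have not been machine-checked.

\section{Preliminaries}\label{sec:prelim}

A parity equation in $n$ variables is treated as a vector in $\F^{n+1}$, consisting of its coefficients and its right-hand side. The zero vector is $\top=[0=0]$. We write $\bot=[0=1]$ and $\lnot f=f+\bot$. A set of equations is \emph{consistent} if it has a solution. The following is standard.

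\begin{fact}\label{fact:linalg}
A set $U$ of equations is consistent if and only if $\bot\notin\spn(U)$. In that case, the equations implied by $U$ are exactly those in $\spn(U)$.
\end{fact}

We call $f$ \emph{unassigned} by $U$ if neither $f$ nor $\lnot f$ lies in $\spn(U)$.

\begin{definition}
A \emph{linear clause}, or just \emph{clause}, is a disjunction of equations $C=h_1\lor\dots\lor h_r$. Its \emph{linear negation} is the subspace $\lneg{C}=\spn(\lnot h_1,\dots,\lnot h_r)$.
\end{definition}

The solutions of $\lneg C$ are the assignments that falsify $C$. We identify clauses that have the same linear negation, and write $C\equiv D$ for them. A consistent set $U$ \emph{falsifies} $C$ if all of its solutions do. By Fact~\ref{fact:linalg}, this means that $\lneg C\subseteq\spn(U)$.

\section{The \texorpdfstring{$\CDCL(\oplus)$}{CDCL(+)} algorithm}\label{sec:alg}

The solver keeps a database $\Delta$ of clauses and a \emph{trail} of equations, called units. It repeatedly runs unit propagation to a fixed point. If no contradiction is found, it either restarts or \emph{decides} an unassigned equation, and it reports ``satisfiable'' if every equation is assigned. If a contradiction is found with no decision on the trail, it reports ``unsatisfiable.'' After any other contradiction, it adds an asserting clause to $\Delta$ and cuts the trail back to the asserting level of that clause. We now define these terms.

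\subsection{Unit propagation}

\begin{definition}\label{def:up}
Let $U$ be consistent. A clause $C$ \emph{propagates $\bot$} from $U$ if $U$ falsifies $C$. It \emph{propagates} an unassigned equation $g$ from $U$ if
\[
\spn(U,\lneg C)=\spn(U,\lnot g).
\]
A consistent subspace is \emph{closed} for $\Delta$ if no clause of $\Delta$ propagates anything from it.
\end{definition}

This is the test of~\cite{BS26}, where it is carried out by reducing $C$ modulo $U$. Propagation is sound, since a solution of $U$ that falsifies $g$ also falsifies $C$. A \emph{run} of unit propagation adds propagated equations one at a time, until it finds the contradiction $\bot$ or spans a closed subspace.

\begin{lemma}[Monotonicity of propagation]\label{lem:mono}
Let $V$ be a consistent subspace.
\begin{enumerate}
\item If $\lneg C\subseteq\spn(V,\lnot g)$, then $g\in V$, or $C$ propagates $g$ or $\bot$ from $V$.
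\item If $V$ is closed, then a run that starts inside $V$ stays inside $V$ and finds no contradiction.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $g\notin V$ and that $V$ does not falsify $C$. Then $g$ is unassigned, and $V\subsetneq\spn(V,\lneg C)\subseteq\spn(V,\lnot g)$. The last inclusion is an equality by dimension. For (2), no subset of $V$ falsifies a clause of $\Delta$, and by (1), any equation propagated from a subset of $V$ lies in $V$.
\end{proof}

Thus the order of propagation does not matter. If some closed subspace contains $U$, then every run from $U$ ends at the smallest such subspace, denoted $\cl(U)$. Otherwise we call $U$ \emph{conflict-like} for $\Delta$; then $U$ is inconsistent or every run from $U$ finds a contradiction. A conflict-like set remains so when $U$ or $\Delta$ grows.

\subsection{Conflict analysis}

\begin{convention}
At a conflict, the trail consists of consistent, linearly independent units $f_1,\dots,f_m$, followed by $\bot$.
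\begin{itemize}
\item We write $U_i=\{f_1,\dots,f_i\}$. The \emph{level} of an index $i$ is the number of decisions in $U_i$, and $L_k$ is the set of units of level at most $k$. The last level is $d\ge1$.
\item If $f_i$ is not a decision, then its \emph{reason} $R_i$ is the clause that propagated it from $U_{i-1}$. The clause that propagated $\bot$ is $R_\bot$, and $\R$ is the set of all reasons, including $R_\bot$.
\item Define $R_i'$ by $\lneg{R_i'}=\lneg{R_i}\cap\spn(U_{i-1})$. By Definition~\ref{def:up}, we have $R_i\equiv R_i'\lor(f_i+v)$ for some $v\in\spn(U_{i-1})$. Replacing $f_i$ by $f_i+v$ changes no $\spn(U_j)$, so as in~\cite{BS26} we assume that $R_i\equiv R_i'\lor f_i$.
\end{itemize}
\end{convention}

\begin{definition}
An index $i$ is a \emph{position} of a subspace $W\subseteq\spn(U_m)$ if $W$ contains $f_i+u$ for some $u\in\spn(U_{i-1})$. The positions of a clause $C$ falsified by $U_m$ are those of $\lneg C$.
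\end{definition}

\begin{lemma}[Counting positions]\label{lem:pos}
A subspace $W\subseteq\spn(U_m)$ has exactly $\dim\spn(L_k,W)-|L_k|$ positions after level $k$. For a clause $C$ falsified by $U_m$, the following are equivalent:
\begin{enumerate}
\item $C$ propagates something, possibly $\bot$, from $L_k$.
\item $C$ has at most one position after level $k$.
\item $\lneg C\subseteq\spn(L_k,g)$ for some $g\in\spn(U_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimension of $W\cap\spn(U_i)$ rises by one at each position and is otherwise constant. So the count is $\dim W-\dim(W\cap\spn(L_k))=\dim\spn(L_k,W)-|L_k|$. Since $\spn(L_k,\lneg C)$ is consistent, each of the three conditions says that this number is at most $1$ for $W=\lneg C$.
\end{proof}

\begin{definition}
A \emph{conflict clause} is a clause $C$ falsified by $U_m$ such that $\lneg C$ is conflict-like for $\R$. Its \emph{asserting level} is the least $k$ for which the conditions of Lemma~\ref{lem:pos} hold. It is \emph{asserting} if this level is less than $d$, that is, if it has at most one position in level $d$.
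\end{definition}

\emph{1-UIP clause learning} sets $C_m=R_\bot$ and does the following for $i=m,m-1,\dots$.
\begin{enumerate}
\item If $C_i$ has at most one position in level $d$, output $C_i$ and stop.
\item If $i$ is not a position of $C_i$, set $C_{i-1}=C_i$.
\item Otherwise, write $C_i\equiv C_i'\lor\lnot(f_i+u)$, where $U_{i-1}$ falsifies $C_i'$ and $u\in\spn(U_{i-1})$. \emph{Resolve} with $R_i$ by setting
\begin{equation}\label{eq:res}
C_{i-1}=C_i'\lor R_i'\lor\lnot u.
\end{equation}
\end{enumerate}
Equation~\eqref{eq:res} is the affine resolution rule of~\cite{BS26}. By induction, $U_i$ falsifies $C_i$. The algorithm therefore stops no later than the index of the last decision, and never needs a reason for a decision.

A \emph{replay} tries unit propagation once on each reason, in trail order and ending with $R_\bot$.

\begin{lemma}[Replay undoes resolution]\label{lem:replay}
A replay from any consistent set that falsifies one of the clauses $C_s$ finds a contradiction.
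\end{lemma}

\begin{proof}
Suppose that no contradiction is found before $R_\bot$, and let $T_i$ be the span of the known equations once the replay has passed index $i$. We show by induction that $T_i$ falsifies $C_i$ for $s\le i\le m$. This is given for $i=s$, and the step is trivial when $C_{i-1}=C_i$. If $C_{i-1}$ comes from~\eqref{eq:res}, then $T_{i-1}$ contains $\lneg{C_i'}$, $\lneg{R_i'}$, and $u$. Lemma~\ref{lem:mono}(1), applied to $R_i$, gives $f_i\in T_i$. So $f_i+u\in T_i$, and $T_i$ falsifies $C_i$. Finally, $T_m$ falsifies $C_m=R_\bot$.
\end{proof}

In particular, every $C_i$ is a conflict clause, and the output is the first of them that is asserting.

\section{Theoretical analysis of \texorpdfstring{$\CDCL(\oplus)$}{CDCL(+)}}

\subsection{Backjump optimality of clause learning}\label{ssec:backjump}

As in~\cite{BS26}, we assume that propagation was complete before each decision.
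\begin{description}
\item[(FP)] For every $j<d$, no clause of $\R$ propagates anything from $L_j$.
\end{description}
We use this only in the following form: for $j<d$, the set $L_j$ falsifies neither $R_\bot$ nor any $R_i'$ with $i$ after level $j$. Otherwise $\bot$ or $f_i$ would be propagated from $L_j$.

\begin{definition}[\cite{BS26}]
Let $k<d$ and $g\in\spn(U_m)$. For level $k$, the equation $g$ is
\begin{itemize}
\item a \emph{replay UIP} if a replay from $L_k\cup\{g\}$ finds a contradiction,
\item a \emph{unit propagation UIP} if $L_k\cup\{g\}$ is conflict-like for $\R$, and
\item a \emph{semantic UIP} if no assignment satisfies $L_k$, $g$, and $\R$ together.
\end{itemize}
\end{definition}

The only hard part of the theorem is to show that a semantic UIP forces the algorithm to backjump far. Our tool is the following lemma. For sets $A_i$ and an index set $I$, write $A_I=\bigcup_{i\in I}A_i$.

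\begin{lemma}[Rado's theorem]\label{lem:rado}
Let $B$ be a subspace of $\F^{n+1}$, let $(A_i)_{i\in P}$ be a finite family of nonempty subsets of $\F^{n+1}$, and let $c$ be an integer. Suppose that
\begin{equation}\label{eq:rado}
\dim\spn(B,A_I)\ge|I|+c\qquad\text{for all }I\subseteq P.
\end{equation}
Then there are $a_i\in A_i$ such that $\dim\spn(B,\{a_i\}_{i\in P})\ge|P|+c$.
\end{lemma}

\begin{proof}
Delete vectors from the sets $A_i$ for as long as they stay nonempty and~\eqref{eq:rado} holds. If only singletons remain, take $I=P$ to finish. Otherwise some $A_j$ contains distinct vectors $x$ and $y$, and neither can be deleted. So there are $I,J\subseteq P\setminus\{j\}$ for which
\[
X=\spn(B,A_I,A_j\setminus\{x\})\qquad\text{and}\qquad Y=\spn(B,A_J,A_j\setminus\{y\})
\]
satisfy $\dim X\le|I|+c$ and $\dim Y\le|J|+c$. But $X+Y$ contains $B$ and $A_{I\cup J\cup\{j\}}$, while $X\cap Y$ contains $B$ and $A_{I\cap J}$. By~\eqref{eq:rado},
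\[
\dim X+\dim Y=\dim(X+Y)+\dim(X\cap Y)\ge|I|+|J|+2c+1,
\]
a contradiction.
\end{proof}

\begin{proposition}[Semantic UIPs bound the asserting level]\label{prop:main}
Assume \textup{(FP)}. If level $k<d$ has a semantic UIP $g$, then the output of 1-UIP clause learning has asserting level at most $k$.
\end{proposition}

\begin{proof}
Let $P$ be the set of indices of propagated units after level $k$, and put
\[
B=\spn(L_k,\lneg{R_\bot}),\qquad A_i=f_i+\lneg{R_i'}\quad(i\in P).
\]
Every $a\in A_i$ lies in $\spn(U_m)$, and implies $R_i$ because $\lnot a\in\lneg{R_i}$.

\medskip\noindent\emph{Finding a small subspace.}
Choose any $a_i\in A_i$ for $i\in P$. The set $S=L_k\cup\{g\}\cup\{a_i\}_{i\in P}$ lies in $\spn(U_m)$, so it is consistent. It implies every reason except $R_\bot$: those up to level $k$ through $L_k$, and the others through the $a_i$. As $g$ is a semantic UIP, $S$ must falsify $R_\bot$. Hence $B\subseteq\spn(S)$, and
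\[
\dim\spn(B,\{a_i\}_{i\in P})\le|L_k|+|P|+1.
\]
This holds for every choice of the $a_i$. By Lemma~\ref{lem:rado} with $c=|L_k|+2$, there is a set $I\subseteq P$ such that
\begin{equation}\label{eq:small}
W=\spn(B,A_I)\qquad\text{satisfies}\qquad\dim W\le|L_k|+|I|+1.
\end{equation}

\medskip\noindent\emph{Locating its positions.}
For $i\in I$, the space $W$ contains $f_i$ and $\lneg{R_i'}$, so $i$ is a position of $W$. By~\eqref{eq:small} and Lemma~\ref{lem:pos}, $W$ has at most one other position after level $k$.

Let $k\le j<d$. Since $L_j$ does not falsify $R_\bot$, the space $W$ has a position after level $j$. Let $t$ be the first one. If $t\in I$, then $\lneg{R_t'}\subseteq W\cap\spn(U_{t-1})\subseteq\spn(L_j)$, contrary to (FP). So $t$ is the one other position, and does not depend on $j$. Taking $j=k$ and $j=d-1$, we conclude that the positions of $W$ after level $k$ are $\{t\}\cup I$, that $t$ is the first of them, and that all of them are in level $d$.

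\medskip\noindent\emph{Following the algorithm.}
We claim that $\lneg{C_i}\subseteq W$ for every clause $C_i$ that the algorithm computes. This holds for $C_m=R_\bot$. Suppose that it holds for $C_i$, and that the algorithm resolves at $i$. Then $C_i$, and hence $W$, has both $i$ and an earlier index as positions in level $d$. So $i\ne t$, which means that $i\in I$. Now $W$ contains $\lneg{C_i'}$, $\lneg{R_i'}$, and $u=(f_i+u)+f_i$, so it contains $\lneg{C_{i-1}}$. This proves the claim.

The output therefore has no position in levels $k+1,\dots,d-1$. It has at most one in level $d$, so its asserting level is at most $k$.
\end{proof}

\begin{theorem}[Backjump optimality]\label{thm:backjump}
Under \textup{(FP)}, these four statements are equivalent for every $k<d$:
\begin{enumerate}
\item Level $k$ has a replay UIP.
\item Level $k$ has a unit propagation UIP.
\item Level $k$ has a semantic UIP.
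\item The output of 1-UIP clause learning has asserting level at most $k$.
\end{enumerate}
Moreover, no asserting clause has a lower asserting level than this output.
\end{theorem}

\begin{proof}
A replay is the beginning of a run of unit propagation, and propagation is sound, so $(1)\Rightarrow(2)\Rightarrow(3)$. Proposition~\ref{prop:main} is $(3)\Rightarrow(4)$. Given (4), Lemma~\ref{lem:pos} provides $g\in\spn(U_m)$ such that $L_k\cup\{g\}$ falsifies the output. By Lemma~\ref{lem:replay}, $g$ is a replay UIP, which gives (1).

Finally, let $D$ be any asserting clause, with asserting level $k$. By Lemma~\ref{lem:pos}, $\lneg D\subseteq\spn(L_k,g)$ for some $g\in\spn(U_m)$. Since $\lneg D$ is conflict-like for $\R$, so is $L_k\cup\{g\}$. Thus (2) holds, and so does (4).
\end{proof}

\begin{example}
The following conflict is taken from~\cite[Section~4.1]{BS26}. The only decision is $f_1$, and
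\[
R_2=\lnot f_1\lor f_2,\qquad R_3=\lnot(f_1+f_2)\lor f_3,\qquad R_\bot=\lnot f_2\lor\lnot f_3.
\]
For level $0$, the equation $g=f_2+f_3$ is a semantic UIP but not a replay UIP. Here $B=\spn(f_2,f_3)$, $A_2=\{f_2,f_1+f_2\}$, and $A_3=\{f_3,f_1+f_2+f_3\}$. Only $I=\{2,3\}$ satisfies~\eqref{eq:small}, so $t=1$, and the algorithm learns $\lnot f_1$. The position of $g$ is $3$, not $t$. The proof never needs to compare the two, because $g$ enters it only as the ``$+1$'' in~\eqref{eq:small}.
\end{example}

\subsection{Simulation of the \texorpdfstring{$\Res(\oplus)$}{Res(+)} proof system}\label{ssec:sim}

The lines of a $\Res(\oplus)$ proof are non-tautological clauses, and a refutation ends with the empty clause. We allow two rules:
\begin{itemize}
\item \emph{Addition} derives $C\lor D\lor(g+h)$ from $C\lor g$ and $D\lor h$.
\item \emph{Weakening} derives $D$ from $C$ whenever $\lneg C\subseteq\lneg D$.
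\end{itemize}
Resolution is the case $h=\lnot g$ of addition, and change of basis is a case of weakening. So these rules cover both the original system of~\cite{IS20} and the variants in~\cite{BS26}.

As in~\cite{BS26}, the solver may learn any asserting clause at each conflict, and never deletes a clause. We say that it is \emph{waiting} when it needs a decision or a restart. At such a time, its trail spans a closed subspace. We assume that $\Delta$ is unsatisfiable, so the solver never reports ``satisfiable.'' The terms closed and conflict-like refer to the current database.

\begin{lemma}[Removing a case split]\label{lem:split}
Suppose that the solver is waiting, that $V$ is a consistent subspace, and that $\spn(V,g)$ and $\spn(V,\lnot g)$ are both conflict-like. Some sequence of decisions and restarts, during which at most $n$ clauses are learned, leads the solver to report ``unsatisfiable'' or to wait with $V$ conflict-like.
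\end{lemma}

\begin{proof}
Let $w=\dim V$. While $V$ is not conflict-like, we perform the following round. Put $K=\cl(V)$. A closed subspace contains no conflict-like set, so $g$ is unassigned by $K$, and $w\le\dim K\le n-1$.

Restart, and decide the elements of a basis of $V$ one at a time, skipping those already implied by the trail. By Lemma~\ref{lem:mono}(2), the trail stays inside $K$. So these decisions are legal and cause no conflict, and afterwards the trail spans $K$. Now decide $g$, which causes a conflict. The solver learns an asserting clause $C$ and jumps back to a level $j\le w$ with $L_j\subseteq K$.

From $L_j$, the clause $C$ propagates either $\bot$ or an equation that was false on the conflicting trail, and hence is not in $K$. By Lemma~\ref{lem:mono}(2), $K$ is no longer closed. There are two cases.
\begin{itemize}
\item If $V$ is still not conflict-like, then the new $\cl(V)$ strictly contains $K$. Propagation after the backjump stays inside it, so the solver waits again without a second conflict.
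\item If $V$ is now conflict-like, then this is the last round. Further conflicts may occur before the solver waits or stops, but each further learned clause undoes at least one of the $j\le w$ remaining decisions.
\end{itemize}
Since $\dim K$ increases from round to round, there are at most $n-w$ rounds. So at most $(n-w)+w=n$ clauses are learned.
\end{proof}

\begin{theorem}[$\CDCL(\oplus)$ simulates $\Res(\oplus)$]\label{thm:sim}
Suppose that $\Delta$ has $n$ variables and a $\Res(\oplus)$ refutation with $M$ additions. For every asserting learning scheme, some sequence of decisions and restarts makes $\CDCL(\oplus)$ report ``unsatisfiable'' after learning at most $nM$ clauses.
\end{theorem}

\begin{proof}
Until the solver stops, we go through the refutation in order and make the linear negation of each line conflict-like. Clauses of $\Delta$ and weakenings of earlier lines need no work. For an addition, let $V=\lneg{C\lor D\lor(g+h)}$. Then
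\[
\lneg{C\lor g}\subseteq\spn(V,\lnot g)\qquad\text{and}\qquad\lneg{D\lor h}\subseteq\spn(V,g),
\]
the latter because $\lnot h=\lnot(g+h)+g$. So Lemma~\ref{lem:split} applies, at a cost of at most $n$ learned clauses. After the last line, $\{\top\}$ is conflict-like, so no closed subspace exists. The solver cannot be waiting, so it has reported ``unsatisfiable.''
\end{proof}

The converse simulation is already short in~\cite{BKS04,BS26}, and we recall it for completeness. Let $D$ be a learned clause, or the empty clause at the end of the run. Starting from a basis of $\lneg D$, the earlier clauses propagate at most $n$ units and then $\bot$. Resolving on these units from last to first as in~\eqref{eq:res} gives a clause that weakens to $D$. Each step is one addition. It is also a weakening of $C_i$ to $C_i'\lor\lnot u\lor\lnot f_i$ followed by one ordinary resolution. So a run that learns $N$ clauses yields a refutation with at most $n(N+1)$ such steps.

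\begin{corollary}\label{cor:classical}
If a CNF formula on $n$ variables has a Resolution refutation with $M\ge1$ steps, then classical CDCL with any asserting learning scheme and suitable decisions and restarts refutes it with at most $nM$ learned clauses. The run corresponds to a Resolution refutation of length $O(n^2M)$.
\end{corollary}

\begin{proof}
For Boolean clauses and a trail of literals, Definition~\ref{def:up} is classical unit propagation. In Lemma~\ref{lem:split}, take the basis of $V$ to consist of literals and $g$ to be the pivot literal. The resulting run is classical, and each conflict costs at most $n$ resolution steps.
\end{proof}

\section{Conclusion}

Both theoretical guarantees of $\CDCL(\oplus)$ follow from counting dimensions. For backjumps, Rado's theorem supplies a subspace that does the work of a cut in the implication graph. For the simulation, the dimension of a closure measures progress.

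For classical CDCL, Corollary~\ref{cor:classical} gives an overhead of $O(n^2)$ in proof length, where the best earlier bound we know of is $O(n^3)$~\cite{BB23}. A nearly linear overhead is sometimes necessary~\cite{VLFKG23}, and we leave the remaining gap open.

\begin{thebibliography}{99}

\bibitem{AFT11}
A.~Atserias, J.~K. Fichte, and M.~Thurley.
Clause-learning algorithms with many restarts and bounded-width resolution.
\emph{J. Artif. Intell. Res.}, 40:353--373, 2011.

\bibitem{ABHJS08}
G.~Audemard, L.~Bordeaux, Y.~Hamadi, S.~Jabbour, and L.~Sais.
A generalized framework for conflict analysis.
In \emph{SAT 2008}, pages 21--27, 2008.

\bibitem{BKS04}
P.~Beame, H.~Kautz, and A.~Sabharwal.
Towards understanding and harnessing the potential of clause learning.
\emph{J. Artif. Intell. Res.}, 22:319--351, 2004.

\bibitem{BS26}
P.~Beame and G.~Sun.
Extending CDCL to disjunctions of parity equations.
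arXiv:2605.15002, 2026. Section numbers refer to the revised version, which contains the backjump theorem. A preliminary version appeared in \emph{SAT 2026}, LIPIcs 377, article 5.

\bibitem{BB23}
O.~Beyersdorff and B.~B\"ohm.
Understanding the relative strength of QBF CDCL solvers and QBF resolution.
\emph{Log. Methods Comput. Sci.}, 19(2), article 2, 2023.

\bibitem{BCGO26}
S.~Buss, J.~Chung, V.~Ganesh, and A.~Oliveras.
Extended resolution clause learning via dual implication points.
\emph{Log. Methods Comput. Sci.}, 22(2), article 23, 2026.

\bibitem{DK26}
J.~Danner and M.~Kreuzer.
Conflict-driven SAT solving using XOR-OR-AND normal forms.
\emph{J. Artif. Intell. Res.}, 2026.

\bibitem{IS20}
D.~Itsykson and D.~Sokolov.
Resolution over linear equations modulo two.
\emph{Ann. Pure Appl. Log.}, 171(1), 2020.

\bibitem{MS99}
J.~P. Marques-Silva and K.~A. Sakallah.
GRASP: A search algorithm for propositional satisfiability.
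\emph{IEEE Trans. Computers}, 48(5):506--521, 1999.

\bibitem{Oxl11}
J.~Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{PD11}
K.~Pipatsrisawat and A.~Darwiche.
On the power of clause-learning SAT solvers as resolution engines.
\emph{Artif. Intell.}, 175(2):512--525, 2011.

\bibitem{Rad42}
R.~Rado.
A theorem on independence relations.
\emph{Quart. J. Math.}, 13:83--89, 1942.

\bibitem{Rad67}
R.~Rado.
Note on the transfinite case of Hall's theorem on representatives.
\emph{J. London Math. Soc.}, 42:321--324, 1967.

\bibitem{Urq87}
A.~Urquhart.
Hard examples for resolution.
\emph{J. ACM}, 34(1):209--219, 1987.

\bibitem{VLFKG23}
M.~Vinyals, C.~Li, N.~Fleming, A.~Kolokolova, and V.~Ganesh.
Limits of CDCL learning via merge resolution.
In \emph{SAT 2023}, 2023. arXiv:2304.09422.

\bibitem{Wea26}
N.~Weaver.
Linear and matrix generalizations of some combinatorial min-max theorems.
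arXiv:2605.30048, 2026.

\bibitem{Wel71}
D.~J.~A. Welsh.
Generalized versions of Hall's theorem.
\emph{J. Combin. Theory Ser. B}, 10:95--101, 1971.

\end{thebibliography}

\end{document}
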